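# A short proof of the Marinucci–Peccati theorems on ergodicity and Gaussianity of spherical random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinucci and Peccati gave trispectrum criteria for a Hermite transform of an isotropic Gaussian field on the sphere to be Gaussian, or ergodic, at high frequency. We prove both criteria directly from Wick's formula and Schur's lemma. One further lemma shows that the two properties are equivalent for every Hermite order and every power spectrum, as they conjectured. This replaces their long computation in the quadratic case. We also correct the parameter range in their quadratic theorem.

## 1. Results

Let $T$ be a real, centred, mean-square continuous, isotropic Gaussian field on $S^2$, with angular power spectrum $(C_j)$ and variance $1$. This normalization is explicit in [2] and implicit in [1, §2], which uses that $H_q(T)$ lies in the $q$th Wiener chaos. Integrals over $S^2$ and $G=SO(3)$ use the invariant probability measures, and $N$ is the north pole.

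Fix $q\ge2$. Let $X=H_q(T)$, and let $X_l=\sum_m a_{lm}Y_{lm}$ be its component of degree $l$. For the definitions to make sense, $C_{l;q}=E|a_{lm}|^2$ must be positive for large $l$, and we consider only such $l\ge1$. Put $n=2l+1$ and

$$
\zeta_m=\frac{a_{lm}}{\sqrt{C_{l;q}}},\qquad F_x=\frac{X_l(x)}{\sqrt{\operatorname{Var}X_l(x)}},\qquad \widetilde C_l=\frac1n\sum_m|\zeta_m|^2=\int F_x^2\,dx .
$$

Each $F_x$ has the law of $F_N=\zeta_0$, and $E\widetilde C_l=1$. All limits are as $l\to\infty$. The field $X$ is:

- *high-frequency Gaussian* (HFG) if $F_N$ converges in law to a standard normal variable;
- *high-frequency ergodic* (HFE) if $\operatorname{Var}\widetilde C_l\to0$.

Let $V_j$ be the irreducible representation of $G$ of degree $j$, that is, of dimension $2j+1$. By isotropy, the matrix

$$
K_{m_1m_2,\,m_3m_4}=\operatorname{cum}(\zeta_{m_1},\zeta_{m_2},\bar\zeta_{m_3},\bar\zeta_{m_4})
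$$

commutes with rotations on $V_l\otimes V_l=\bigoplus_{L=0}^{2l}V_L$. It is therefore a scalar $\tau(L)$ on each $V_L$. This scalar is the normalized trispectrum $\mathcal T^{ll}_{ll}(L;q)/C_{l;q}^2$ of [1]. (The definition in [1] is this spectral decomposition written in coordinates, up to a sign $(-1)^L$. The sign is immaterial, since $K$ vanishes on antisymmetric tensors, that is, for odd $L$.) With $C^{L0}_{l0l0}$ denoting a Clebsch–Gordan coefficient, set

$$
S_1=\sum_{L=0}^{2l}\big(C^{L0}_{l0l0}\big)^2\,\tau(L),\qquad S_2=\sum_{L=0}^{2l}\frac{2L+1}{n^2}\,\tau(L).
$$

**Theorem 1** (the main theorem of [1], Theorem 4 there). *$X$ is HFG if and only if $S_1\to0$. It is HFE if and only if $S_2\to0$.*

**Theorem 2** (conjectured in [1]). *For every $q\ge2$ and every power spectrum, $X$ is HFG if and only if it is HFE.*

The class $\mathfrak D$ of [1] consists of the fields with $C_j\asymp j^{-\alpha}e^{-\beta j}$ for large $j$, where either $\beta>0$ and $\alpha\in\mathbb R$, or $\beta=0$ and $\alpha>2$.

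**Theorem 3** (corrected form of [1, Theorem 9]). *Let $q=2$ and $T\in\mathfrak D$. Then each of HFG and HFE holds if and only if $\beta>0$ and $\alpha\le 3/2$.*

### Previous proofs

The proof of Theorem 1 in [1] combines a computation with Wigner $3j$ symbols and the fourth moment theorem of Nualart and Peccati [3]. The latter now has short proofs, by the product formula [4], by a spectral inequality [5], and by diagrams [6], [7, Appendix B].

The equivalence of HFG and HFE is treated in [1] only for $q=2$ and $T\in\mathfrak D$. That argument uses four lemmas, sums of products of eight $3j$ symbols, $6j$ symbols, and a central limit theorem from [2]. I know of no later simplification and no proof of the conjecture.

### What is new

1. In Theorem 1, the computation with Wigner symbols is replaced by one observation: $S_1$ is a diagonal entry of $K$, and $S_2$ is its normalized trace. The fourth moment theorem is proved in Lemma 4 rather than quoted. That lemma is a known argument, and I claim no novelty for it.
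2. The equivalence of HFG and HFE comes from a single new inequality, Lemma 5. It uses no coupling coefficients and no assumption on the spectrum, and it works for all $q$.
3. Theorem 3 then follows from one estimate of a positive series. In [1] its condition is stated as "$\beta>0$, $\alpha\in\mathbb R$". That statement is false, and Section 5 gives an explicit counterexample.

No result of [1] or [2] is used.

### Classical tools

**Wick's formula** [8, Chapters 3 and 7]. Let $\mathcal H$ be the closed real span of the variables $T(x)$. Let $I$ be the isometry from the symmetric tensors in $\mathcal H^{\otimes q}$ onto the $q$th chaos, with $I(h^{\otimes q})=H_q(h)/\sqrt{q!}$ for unit $h$. Then

$$
E\prod_{i=1}^kI(f_i)=q!^{-k/2}\sum_\gamma\operatorname{val}(\gamma).
$$

Here vertex $i$ carries the $q$ indices of $f_i$. A diagram $\gamma$ pairs all the indices, never pairing two at the same vertex, and $\operatorname{val}(\gamma)$ is the resulting contraction. The component of $I(f_1)I(f_2)$ in the $2q$th chaos is the Wick product. Its second moment is the same sum for $(f_1,f_2,f_1,f_2)$, restricted to diagrams with no edge $12$ or $34$.

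**Schur orthogonality.** For $u\in V_j$, the function $g\mapsto\langle gu,u\rangle$ has $L^2(G)$ norm $\|u\|^2/\sqrt{2j+1}$. Such functions are orthogonal for different $j$. Let $P_l$ be the Legendre polynomial, and put

$$
p(g)=P_l(gN\cdot N),\qquad Q=n\int p(g)\,g\,dg .
$$

Then $\int p^2\,dg=1/n$. In every continuous orthogonal representation, $Q$ is an orthogonal projection that vanishes on all degrees other than $l$.

Theorem 2 also uses Bernstein's bound for $P_l$, and Theorem 3 uses Adams' formula for $P_jP_k$. Both are stated where they are needed.

## 2. Proof of Theorem 1

Write $f\otimes_rf'$ for the contraction of two symmetric tensors along $r$ indices. For centred variables $U,U'$ of variance $1$, write

$$
\kappa(U,U')=\operatorname{cum}(U,U,U',U')=E[U^2U'^2]-1-2(E[UU'])^2 .
$$

**Lemma 4.** *Let $f,f',f_1,\dots,f_k$ be symmetric unit tensors in $\mathcal H^{\otimes q}$.*

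*(a) Suppose that $\|f_i\otimes_rf_j\|\le\delta$ for all $i,j$ and $0<r<q$. If $(Z_i)$ is centred Gaussian with covariances $\langle f_i,f_j\rangle$, then*

$$
\Big|E\prod_iI(f_i)-E\prod_iZ_i\Big|\le c_{q,k}\,\delta .
$$

*(b) We have $\kappa(I(f),I(f'))\ge\sum_{0<r<q}\|f\otimes_rf'\|^2$.*

Part (a) is the standard diagram bound, as in [6, 7]. Part (b) goes back to [3, 9].

*Proof.* (a) The diagrams in which any two vertices are joined by $0$ or $q$ edges contribute exactly $E\prod Z_i$. Every other diagram has two vertices joined by $r$ edges with $0<r<q$. Merging these two gives a tensor of norm at most $\delta$. Now absorb the other vertices one at a time. By Cauchy–Schwarz, contraction with a unit tensor cannot increase the norm, so $|\operatorname{val}(\gamma)|\le\delta$.

(b) The variance of $I(f)I(f')$ is at least that of its component in the $2q$th chaos. Among the diagrams for that component, $q!^2\binom qr^2$ have $r$ edges $14$, and each of these has value $\|f\otimes_rf'\|^2$. Hence

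$$
\kappa(I(f),I(f'))+1+\langle f,f'\rangle^2=\operatorname{Var}\big(I(f)I(f')\big)\ge\sum_{r=0}^q\binom qr^2\|f\otimes_rf'\|^2 .
$$

The terms $r=0$ and $r=q$ equal $1$ and $\langle f,f'\rangle^2$. ∎

The group $G$ acts orthogonally on $\mathcal H$ by $gT(x)=T(gx)$, and hence on its tensor powers. Since $X_l(x)=n\int P_l(x\cdot y)X(y)\,dy$, we have

$$
F_{gN}=I(gf),\qquad\text{where}\quad f=\frac{Q\,T(N)^{\otimes q}}{\|Q\,T(N)^{\otimes q}\|}. \tag{1}
$$

From now on $f$ denotes this tensor, and $\delta=\max_{0<r<q}\|f\otimes_rf\|\le1$.

**Gaussianity.** Let $e_0\in V_l$ be the basis vector with $m=0$. By the definition of the Clebsch–Gordan coefficients, the projection of $e_0\otimes e_0$ on $V_L$ has squared length $(C^{L0}_{l0l0})^2$. Therefore

$$
S_1=K_{00,00}=EF_N^4-3. \tag{2}
$$

If $S_1\to0$, then $\delta\to0$ by Lemma 4(b). By Lemma 4(a), all moments of $F_N$ then tend to the Gaussian moments, so HFG holds. Conversely, Lemma 4(a) bounds $EF_N^6$ uniformly in $l$. Thus HFG implies $EF_N^4\to3$, that is, $S_1\to0$.

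**Ergodicity.** The eigenvalue $\tau(L)$ is carried by a space of dimension $2L+1$, so $n^2S_2=\operatorname{tr}K$. Summing the diagonal entries instead gives

$$
\operatorname{tr}K=\sum_{m,m'}\Big(\operatorname{Cov}(|\zeta_m|^2,|\zeta_{m'}|^2)-\mathbf 1_{m=m'}-\mathbf 1_{m=-m'}\Big)=n^2\operatorname{Var}\widetilde C_l-2n .
$$

Hence

$$
\operatorname{Var}\widetilde C_l=S_2+\frac2n, \tag{3}
$$

and HFE holds if and only if $S_2\to0$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We compare $\delta$ with its rotation average $\eta\geq 0$, defined by

$$
\eta^2=\max_{0<r<q}\int\|f\otimes_rgf\|^2\,dg .
$$

For $0<r<q$, regard $f$ as an operator $A:\mathcal H^{\otimes(q-r)}\to\mathcal H^{\otimes r}$. Then $gf$ corresponds to $A_g=gAg^{-1}$. In Hilbert–Schmidt norm, $\|A\|=1$ and

$$
\|f\otimes_rgf\|=\|A^*A_g\|,\qquad \|f\otimes_{q-r}gf\|=\|AA_g^*\|. \tag{4}
$$

In particular, $\|f\otimes_rgf\|^2=\operatorname{tr}(AA^*A_gA_g^*)\le\|AA^*\|^2\le\delta^2$.

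Since $\widetilde C_l=\int F_x^2\,dx$ and $E[F_NF_{gN}]=p(g)$,

$$
\operatorname{Var}\widetilde C_l=\int\operatorname{Cov}(F_N^2,F_{gN}^2)\,dg=\int\kappa(F_N,F_{gN})\,dg+\frac2n .
$$

By (3), $S_2=\int\kappa(F_N,F_{gN})\,dg$. By (2), $S_1=\kappa(F_N,F_N)$. Lemma 4 now gives

$$
\delta^2\le S_1\le c_q\delta,\qquad \eta^2\le S_2\le c_q\delta . \tag{5}
$$

It remains to bound $\delta$ in terms of $\eta$.

**Lemma 5.** *There is an absolute constant $c$ such that $\delta^8\le c\,\eta$.*

*Proof.* Fix $r$, and let $s>0$ be the largest singular value of $A$. Since $\|f\otimes_rf\|=\|A^*A\|\le s$, it suffices to prove $s^8\le c\eta$. Choose unit vectors $u,v$ with $Av=su$ and $A^*u=sv$, and put

$$
\phi(g)=\langle gu,u\rangle,\qquad\psi(g)=\langle gv,v\rangle .
$$

Then $s^2\phi(g)=\langle A^*A_g\,gv,v\rangle$ and $s^2\psi(g)=\langle AA_g^*\,gu,u\rangle$. So (4) gives, in $L^2(G)$,

$$
\|\phi\|_2,\ \|\psi\|_2\le\eta/s^2. \tag{6}
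$$

On the other hand, $f$ is a unit vector in the range of the projection $Q$. Therefore

$$
s^2=\langle f,u\otimes v\rangle^2\le\langle Q(u\otimes v),u\otimes v\rangle=n\int p\,\phi\,\psi\,dg. \tag{7}
$$

Write $u=u_-+u_+$, where $u_-$ collects the irreducible components of degree less than $l/2$. Then $\phi=\phi_-+\phi_+$, where $\phi_\pm(g)=\langle gu_\pm,u_\pm\rangle$. By Schur orthogonality,

$$
\|\phi_-\|_2\le\|\phi\|_2,\qquad \|\phi_+\|_2\le(l+1)^{-1/2}\le\sqrt{2/n}.
$$

The first bound holds because $\phi_-\perp\phi_+$. The second is the triangle inequality over the irreducible components of $u_+$, each of which lies in a representation of dimension at least $l+1$. Split $v$ and $\psi$ in the same way.

The tensor $u_-\otimes v_-$ contains only degrees less than $l$, so $\int p\,\phi_-\psi_-\,dg=0$. Thus (7) and Hölder's inequality, with $\frac13+\frac12+\frac16=1$, give

$$
s^2\le n\int p\,(\phi_+\psi+\psi_+\phi_-)\,dg\le\sqrt2\,\|\sqrt n\,p\|_3\,\big(\|\psi\|_6+\|\phi_-\|_6\big).
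$$

Bernstein's inequality [10, Theorem 7.3.3] states that $P_l(\cos\theta)^2\le2/(\pi l\sin\theta)$. Hence $nP_l(\cos\theta)^2\le2/\sin\theta$, and

$$
\|\sqrt n\,p\|_3^3\le\sqrt2\int_0^\pi(\sin\theta)^{-1/2}\,d\theta<\infty .
$$

Finally, $|\psi|\le1$ and $|\phi_-|\le1$. By (6), both $L^6$ norms are therefore at most $(\eta/s^2)^{1/3}$. We obtain $s^2\le c'(\eta/s^2)^{1/3}$ with $c'$ absolute, which is the claim. ∎

By (5) and Lemma 5, if one of $S_1,S_2,\delta,\eta$ tends to zero, then all four do. Together with Theorem 1, this proves Theorem 2. ∎

## 4. Proof of Theorem 3

Let $q=2$. By Section 3, we must decide when $\eta\to0$.

Let $T_j$ be the component of $T$ of degree $j$, and put $\Gamma_j=\operatorname{Var}T_j(N)=(2j+1)C_j/4\pi$. The space $\mathcal H$ is the orthogonal sum of one copy $\mathcal H_j$ of $V_j$ for each $j$ with $\Gamma_j>0$.

The operator $A$ is now self-adjoint on $\mathcal H$. Let $\pi_l(j)$ be the squared norm of the component of $f$ in $\mathcal H_j\otimes\mathcal H$. Equivalently, $\pi_l(j)$ is the trace of $A^2$ compressed to $\mathcal H_j$. (These are the random-walk bridge probabilities of [2].) By Schur's lemma, $\int A_g^2\,dg$ is the scalar $\pi_l(j)/(2j+1)$ on $\mathcal H_j$. So

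$$
\eta^2=\int\operatorname{tr}(A^2A_g^2)\,dg=\sum_j\frac{\pi_l(j)^2}{2j+1}.
$$

Since $\sum_j\pi_l(j)=1$, the terms with $j\ge J$ total at most $1/(2J+1)$. Hence

$$
\eta\to0\iff\pi_l(j)\to0\ \text{ for each fixed }j. \tag{8}
$$

Let $\lambda_{jk}$ be the coefficient of $P_l$ in the Legendre expansion of $P_jP_k$. The definition of $Q$ gives $\|Q(T_j(N)\otimes T_k(N))\|^2=\Gamma_j\Gamma_k\lambda_{jk}$. Since $Q$ preserves each $\mathcal H_j\otimes\mathcal H_k$, formula (1) yields

$$
\pi_l(j)=\frac{\Gamma_j}{D_l}\sum_k\Gamma_k\lambda_{jk},\qquad D_l=\sum_{j,k}\Gamma_j\Gamma_k\lambda_{jk}.
$$

Put $B_i=4^{-i}\binom{2i}{i}\asymp(i+1)^{-1/2}$. Adams' formula [11, §6.8] states that $\lambda_{jk}=0$ unless $j=i+d$ and $k=l-i+d$ for integers $0\le i\le l$ and $d\ge0$. In that case

$$
\lambda_{jk}=\frac{2l+1}{2l+2d+1}\cdot\frac{B_iB_{l-i}B_d}{B_{l+d}} .
$$

Suppose that $i\le l/2$ and that $l$ is large. Then $k\asymp l+d$, $B_{l-i}\asymp l^{-1/2}$, and $\Gamma_k\asymp k^{1-\alpha}e^{-\beta k}$. So, uniformly in such $i$ and in $d\ge0$,

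$$
\Gamma_k\lambda_{jk}\asymp\Gamma_l\,B_iB_d\,e^{\beta(i-d)}\,(1+d/l)^{1/2-\alpha}. \tag{9}
$$

For fixed $j$ with $\Gamma_j>0$, there are finitely many pairs $(i,d)$ with $i+d=j$. Thus (9) gives $\pi_l(j)\asymp\Gamma_l/D_l$, with constants depending on $j$. By (8), $\eta\to0$ if and only if $D_l/\Gamma_l\to\infty$. By (9) and the symmetry $i\leftrightarrow l-i$,

$$
\frac{D_l}{\Gamma_l}\asymp\sum_{0\le i\le l/2}\ \sum_{d\ge0}\Gamma_{i+d}\,B_iB_d\,e^{\beta(i-d)}\,(1+d/l)^{1/2-\alpha}.
$$

Suppose first that $\beta>0$ and $\alpha\le3/2$. The terms with $d=0$ are of order $i^{1/2-\alpha}$ for large $i$, so $D_l/\Gamma_l\to\infty$.

In all other cases $\alpha>3/2$, so $(1+d/l)^{1/2-\alpha}\le1$. Then $D_l/\Gamma_l$ is bounded by a constant times

$$
\sum_{i,d\ge0}(i+d+1)^{1-\alpha}B_iB_d\,e^{-2\beta d}.
$$

This series converges:

- If $\beta>0$, it is at most a constant times $\sum_i(i+1)^{1/2-\alpha}\sum_de^{-2\beta d}$.
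- If $\beta=0$, then $\alpha>2$. Squaring $\sum_i B_iz^i=(1-z)^{-1/2}$ shows that $\sum_{i+d=j}B_iB_d=1$, so the series equals $\sum_j(j+1)^{1-\alpha}$.

This proves Theorem 3. ∎

## 5. An explicit counterexample to the printed range

The following example does not depend on Sections 2–4. Let $T$ have covariance $\rho(x\cdot y)$, where

$$
\rho(t)=\tfrac32-\sqrt{\tfrac54-t}.
$$

Multiplying the Legendre generating function by $1-2zt+z^2$ and using the three-term recurrence gives

$$
\sqrt{1-2zt+z^2}=\sum_{j\ge0}\Big(\frac{z^{j+2}}{2j+3}-\frac{z^j}{2j-1}\Big)P_j(t).
$$

Taking $z=1/2$, we find $\rho=\sum_j\Gamma_jP_j$ with

$$
\Gamma_0=\frac5{12},\qquad\Gamma_j=2^{-j}\Big(\frac1{2j-1}-\frac1{4(2j+3)}\Big)>0\quad(j\ge1).
$$

So $\rho$ is a covariance, $\rho(1)=1$, and $T\in\mathfrak D$ with $\alpha=2$ and $\beta=\log2$. According to [1, Theorem 9], $X=T^2-1$ would be HFE.

The covariance of $X$ is $2\rho(t)^2=6\rho(t)-2-2t$. Hence $\operatorname{Var}X_l(x)=6\Gamma_l$ for $l\ge2$. Write $T=\xi+T'$, where the constant component $\xi=T_0$ has variance $5/12$ and is independent of $T'$. Then $X_l=2\xi T_l+(T'^2)_l$. Odd moments of $T'$ vanish, so

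$$
E[\widetilde C_l\mid\xi]=\frac{4\xi^2\Gamma_l}{6\Gamma_l}+\text{constant}.
$$

Therefore $\operatorname{Var}\widetilde C_l\ge\operatorname{Var}(\tfrac23\xi^2)=25/162$ for every $l\ge2$, and $X$ is not HFE.
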